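\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\PM}{pm}

\title{Spread Colorings via Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a random set \emph{$p$-spread} if it contains each fixed set $T$
with probability at most $p^{|T|}$. Ashvinkumar and Kenney proved that
every graph of maximum degree $D$ has an $O(1/D)$-spread random
$(D+1)$-coloring, and deduced the palette sparsification theorem of
Assadi, Chen, and Khanna. We give a short, self-contained proof of their
result, with no sparse-dense decomposition, local lemma, or concentration
inequality. The main step is a counting argument showing that the
\emph{uniform} coloring is already spread unless the graph contains a
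near-clique on about $D$ vertices.
\end{abstract}
\maketitle

\section{Introduction}\label{Introduction}

Assadi, Chen, and Khanna \cite{ACK} discovered that a few random colors
per vertex suffice to $(D+1)$-color a graph of maximum degree $D$.

\begin{thm}[\cite{ACK}]\label{ack}
For some constant $C_1$, the following is true. Give the vertices of an
$n$-vertex graph $G$ of maximum degree $D$ independent, uniformly random
$k$-subsets of $[D+1]$ as lists, where $C_1\log n\le k\le D+1$. Then $G$
can be properly colored from these lists with probability
$1-o_{n\to\infty}(1)$.
\end{thm}

Results of this kind can be reached through spread distributions. We call
a random set $S$ (or its distribution) \emph{$p$-spread} when
$$\P(S\supseteq T)\le p^{|T|}\quad\text{for every set } T.$$
The link is the theorem of Frankston, Kahn, Narayanan, and Park, which we
state in the form used in \cite{AK}.

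\begin{thm}[\cite{FKNP}]\label{fknp}
For some constant $C_2>1$, the following is true. Let $\F$ be a family of
subsets of a finite set $X$, each of size at most $n$, and suppose there
is a $p$-spread distribution on $\F$. Keep each element of $X$
independently with probability $\min\{1,C_2\,p\log n\}$. Then the
resulting set contains a member of $\F$ with probability
$1-o_{n\to\infty}(1)$.
\end{thm}

Our purpose is to give a simple proof of the main theorem of Ashvinkumar
and Kenney \cite{AK}. Here a coloring is viewed as a set of
(vertex, color) pairs.

\begin{thm}[\cite{AK}]\label{main}
There is a constant $C$ such that every graph of maximum degree $D$ has a
$C/D$-spread distribution on its proper $(D+1)$-colorings. Consequently,
Theorem \ref{fknp} implies Theorem \ref{ack}.
\end{thm}

We obtain $C=50000$, with no attempt at optimization.

The proof in \cite{AK}, the only earlier one known to us, imports four
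results: the sparse-dense decomposition of \cite{ACK}, martingale
estimates from Kahn and Kenney's sharp version of Theorem \ref{ack}
\cite{KK}, a distributional form of the Lov\'asz Local Lemma \cite{HaSS},
and a spread matching theorem for super-regular pairs \cite{PSSS}. Short
proofs are known for \emph{asymmetric} palette sparsification
\cite{AY,McG}, but that is a weaker statement, with lists of unequal
sizes averaging $O(\log^2 n)$, and those proofs give neither Theorem
\ref{ack} nor Theorem \ref{main}.

Our construction of the spread coloring quotes no outside result. It is
shown in \cite[\S 4]{AK} that the uniform coloring of a nearly complete
graph on $D+1$ vertices need not be $O(1/D)$-spread. The new point (Lemma
\ref{sparse}) is that such near-cliques are the \emph{only} obstruction.
So either the uniform coloring works, or we can remove one near-clique,
apply induction, and put the near-clique back.

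Several ideas are borrowed. Treating sparse and dense parts of a graph
separately is a theme going back to Reed \cite{Ree}. The induction in
Lemma \ref{sparse} is an instance of Rosenfeld's counting method
\cite{Ros}. Its closest precedents are due to Pirot and Hurley \cite{PH}
and to Bernshteyn, Brazelton, Cao, and Kang \cite{BBCK}, who use the same
kind of induction hypothesis for graphs whose neighborhoods span few or no
edges. Our inductive step is different, as our neighborhoods may be almost
complete. For a near-clique we use the ingredients of \cite[\S 7]{AK},
which builds on \cite{ACK,KK}: give some nonadjacent pairs a common color,
use some unpopular colors, choose these by a random greedy process, and
finish with a perfect matching. What we add is that pairs and unpopular
colors can be handled by a single count and a single process. This removes
the case distinction and the hierarchy of parameters.

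Section \ref{Basics} fixes notation and recalls how Theorem \ref{ack} is
deduced. Section \ref{Tools} proves a lemma on perfect matchings. Section
\ref{Outline} reduces Theorem \ref{main} to two lemmas, which are proved
in Sections \ref{Sparse} and \ref{Clusters}.

\section{Basics and Notation}\label{Basics}

Throughout, $G=(V,E)$ is a graph of maximum degree \emph{at most} $D$, and
$$q=D+1,\qquad \Gamma=[q]=\{1,\dots,q\}.$$
We regard $\Gamma$ as disjoint from $V$. A \emph{coloring} always means a
proper coloring with colors from $\Gamma$. For an induced subgraph $H$ of
$G$, let $Z(H)$ be the number of colorings of $H$. The graph with no
vertices has one coloring, and greedy coloring shows that $Z(H)>0$ always.
We write $N_H(v)$ for the neighborhood of $v$ in $H$, and $d_K(v)$ for
the number of neighbors of $v$ in a set $K\subseteq V$.

A \emph{cluster} is a nonempty set $K\subseteq V$ with
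$$|K|\le q\qquad\text{and}\qquad d_K(v)\ge 0.99q\quad\text{for all }v\in K.$$

For completeness we include the routine deduction of Theorem \ref{ack},
as in \cite{AK}. It is not used later.

\begin{proof}[Proof of the second assertion of Theorem \ref{main}, given the first]
Apply Theorem \ref{fknp} to the family of colorings of $G$, with
$X=V\times\Gamma$. The random subset of $X$ gives the vertices independent
lists from which $G$ is colorable with probability $1-o(1)$. Each list has
binomial size, with mean at most $\mu=2CC_2\log n$. If $k\ge 6\mu$, the
probability that some list has size at least $k$ is at most
$n\mu^k/k!\le n2^{-k}=o(1)$. Now bring each list to size exactly $k$ by
adding or deleting uniformly random colors. The new lists are independent
uniform $k$-sets, and with probability $1-o(1)$ nothing was deleted.
\end{proof}

\section{Tools}\label{Tools}

We need one fact about matchings. The existence of a spread perfect
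matching in the following setting is known (see \cite{PSSS} and
\cite[Lemma 3.1]{BLM}). We prove it directly, using the standard switching
of two edges.

\begin{lem}\label{match}
Let $B$ be a bipartite graph with parts of size $m\ge4$ and minimum degree
at least $3m/4$. Then $B$ has a perfect matching, and its uniformly random
perfect matching is $(4e/m)$-spread.
\end{lem}

\begin{proof}
Consider any $B'$ with $B\subseteq B'\subseteq K_{m,m}$. Write
$\PM(B',S)$ for the number of perfect matchings of $B'$ containing a
matching $S$, and $\PM(B')=\PM(B',\emptyset)$. Let $xy$ be an edge of $B'$
sharing no vertex with $S$, and let $j$ be the number of edges of
$K_{m,m}\setminus B'$ at $x$ or $y$. Then
\begin{equation}\label{switch}
\PM(B',S)\ge (m-|S|-j)\,\PM(B',S\cup\{xy\}).
\end{equation}
Indeed, a perfect matching containing $S\cup\{xy\}$ has at least $m-|S|-j$
edges $x'y'\notin S$, counting $xy$ itself, such that $xy',x'y\in B'$.
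Exchanging the partners of $x$ and $x'$ gives a perfect matching
containing $S$. The result determines $x'$, the new partner of $y$, and
hence determines the original matching.

Since $j\le m/2$, the case $S=\emptyset$ shows that deleting an edge of
$B'$ preserves at least a $(1-2/m)$-fraction of its perfect matchings.
Passing from $K_{m,m}$ to $B$ one edge at a time, we get $\PM(B)>0$.

Now let $T$ be a matching of $t$ edges in $B$. Obtain $B'$ from $B$ by
adding all the missing edges at the $2t$ vertices of $T$. There are at
most $tm/2$ of these, so
$$\PM(B)\ge(1-2/m)^{tm/2}\PM(B')\ge 4^{-t}\PM(B').$$
Applying (\ref{switch}) with $j=0$ to the edges of $T$ in turn gives
$$\PM(B')\ge m(m-1)\cdots(m-t+1)\PM(B',T)\ge (m/e)^t\PM(B,T),$$
since the product of $t$ factors is at least $(m!)^{t/m}$. Thus
$\PM(B,T)/\PM(B)\le(4e/m)^t$.
\end{proof}

\section{Outline}\label{Outline}

If $q<50000$, then any fixed coloring is $(50000/D)$-spread. So from now
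on we assume $q\ge 50000$, and we set
$$\ell=q/2500\ge 20.$$
The theorem follows from two lemmas.

\begin{lem}\label{sparse}
If $G$ has no cluster, then its uniformly random coloring is
$(1/\ell)$-spread.
\end{lem}

\begin{lem}\label{cluster}
If $K$ is a cluster and $\sigma$ is any coloring of $G-K$, then there is a
$(20/q)$-spread random coloring $\tau$ of $G[K]$ such that
$\sigma\cup\tau$ is always a coloring of $G$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Keeping $D$ fixed, we show by induction on $|V|$ that $G$ has a
$(1/\ell)$-spread random coloring. If $G$ has no cluster, this is Lemma
\ref{sparse}. Otherwise let $K$ be a cluster. Take a $(1/\ell)$-spread
coloring $\sigma$ of $G-K$ by induction and, given $\sigma$, take $\tau$
from Lemma \ref{cluster}. For $T_1\subseteq (V\setminus K)\times\Gamma$
and $T_2\subseteq K\times\Gamma$, conditioning on $\sigma$ gives
\[
\P(\sigma\cup\tau\supseteq T_1\cup T_2)
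\le \ell^{-|T_1|}(20/q)^{|T_2|}\le\ell^{-|T_1\cup T_2|}.\qedhere
\]
\end{proof}

\section{Sparse Vertices}\label{Sparse}

Here we prove Lemma \ref{sparse}. Suppose $G$ has no cluster. We show that
\begin{equation}\label{ratio}
Z(H)\ge \ell\, Z(H-v)\quad
\text{for every induced subgraph $H$ of $G$ and $v\in V(H)$.}
\end{equation}
This suffices, since the probability that a uniform coloring of $G$ takes
prescribed values on a set $U\subseteq V$ is at most $Z(G-U)/Z(G)$, and
(\ref{ratio}) bounds this by $\ell^{-|U|}$.

Let $(H,v)$ be a counterexample to (\ref{ratio}) with as few vertices as
possible. We will find a cluster inside $N=N_H(v)$. Put $Z=Z(H-v)$, and
let $\sigma$ be a uniformly random coloring of $H-v$. It has
$q-|\sigma(N)|$ extensions to $H$, so
$$q-\E|\sigma(N)|=Z(H)/Z<\ell.$$
Call $u\in N$ \emph{lonely} if no other vertex of $N$ has color
$\sigma(u)$, and let $Y$ be the number of lonely vertices. Then
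$|\sigma(N)|\le Y+(|N|-Y)/2\le (q+Y)/2$, so $\E Y>q-2\ell$. Define
$$K=\{u\in N:\P(u\text{ is lonely})\ge 0.9\}.$$
Since $\E Y\le 0.9q+0.1|K|$, we have
\begin{equation}\label{Klarge}
q-20\ell<|K|\le q.
\end{equation}

For distinct $u,w\in N$, let $E_{uw}$ be the event that
$\sigma(u)=\sigma(w)$ and no third vertex of $N$ has this color.

\begin{clm}\label{collide}
If $u,w\in K$ are distinct and nonadjacent, then
$\P(E_{uw})\ge 1/(30\ell)$.
\end{clm}

The idea is the pigeonhole principle. By minimality, $u$ and $w$ each have
about $\ell$ or more colors to choose from. Being usually lonely, they
mostly choose colors that are available to $v$. But only about $\ell$
colors are available to $v$, so their choices must overlap.

\begin{proof}
For a coloring $\rho$ of $H-\{u,v,w\}$, let $F$ be the set of colors that
$\rho$ gives to no neighbor of $v$. Let $F_u\subseteq F$ consist of those
that $\rho$ also gives to no neighbor of $u$, and define $F_w\subseteq F$
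likewise. Set
$$f=|F|,\qquad a=|F_u|,\qquad b=|F_w|,\qquad c=|F_u\cap F_w|.$$
All sums below are over $\rho$.

As $u$ and $w$ are nonadjacent, each pair in $F_u\times F_w$ extends
$\rho$ to a coloring of $H-v$. Every coloring in which $u$ and $w$ are
both lonely arises in this way, and the pairs of equal colors give exactly
the colorings in $E_{uw}$. Hence
\begin{equation}\label{count1}
0.8Z\le\sum ab\le Z,\qquad\qquad \sum c=Z\,\P(E_{uw}).
\end{equation}
Each of these $ab$ extensions leaves at least $f-2$ colors for $v$, so
$\sum ab(f-2)\le Z(H)<\ell Z$. Also, by minimality,
$Z\ge\ell Z(H-\{u,v\})\ge\ell^2Z(H-\{u,v,w\})$. Thus
\begin{equation}\label{count2}
\sum abf\le(\ell+2)Z,\qquad\qquad \sum 1\le Z/\ell^2.
\end{equation}

Next, every $\rho$ satisfies
\begin{equation}\label{amgm}
ab(3\ell-f)\le \ell^3+9\ell^2c.
\end{equation}
This is clear if $f\ge3\ell$. Otherwise $a,b\le f<3\ell$, and since
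$f\ge a+b-c$, the left side is at most $ab(3\ell-a-b)+9\ell^2c$. The term
$ab(3\ell-a-b)$ is nonpositive if $a+b\ge3\ell$, and otherwise is at most
$\ell^3$ by the AM--GM inequality.

Summing (\ref{amgm}) over $\rho$, applying (\ref{count1}) and
(\ref{count2}), and dividing by $Z$, we get
$$2.4\ell-(\ell+2)\le \ell+9\ell^2\,\P(E_{uw}).$$
Since $\ell\ge20$, this gives
$9\ell^2\,\P(E_{uw})\ge0.4\ell-2\ge0.3\ell$.
\end{proof}

Fix $u\in K$. The events $E_{uw}$, $w\in N\setminus\{u\}$, are pairwise
disjoint, and each implies that $u$ is not lonely. Their probabilities
therefore sum to at most $0.1$. By Claim \ref{collide}, $u$ has at most
$3\ell$ non-neighbors in $K\setminus\{u\}$, so (\ref{Klarge}) gives
$$d_K(u)\ge q-23\ell-1\ge q-25\ell=0.99q.$$
Thus $K$ is a cluster. This contradiction proves (\ref{ratio}) and Lemma
\ref{sparse}. \qed

\section{Clusters}\label{Clusters}

Here we prove Lemma \ref{cluster}. Let $k=|K|$, so that $0.99q\le k\le q$.
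For $v\in K$, let $L(v)=\Gamma\setminus\sigma(N_G(v)\setminus K)$ be the
set of colors that $\sigma$ leaves available at $v$. As $v$ has at most
$D-d_K(v)$ neighbors outside $K$,
\begin{equation}\label{lists}
|L(v)|\ge d_K(v)+1\ge0.99q.
\end{equation}
Call a color \emph{popular} if it is missing from $L(v)$ for at most $q/5$
vertices $v\in K$. By (\ref{lists}) there are at most $q^2/100$ pairs
$(v,\gamma)\in K\times\Gamma$ with $\gamma\notin L(v)$, so at most $q/20$
colors are unpopular. Let $P$ be the set of all popular colors or, if
there are more than $k$ of them, any $k$ popular colors. Put
$$m=|P|\ge0.95q,\qquad r=k-m\ge0.$$

We would like to match $K$ to $P$, but we are $r$ colors short. We can
save one color of $P$ by giving a vertex a color outside $P$, or by
requiring two nonadjacent vertices to share a color. The following process
makes $r$ such savings at random.

\subsection{Process}\label{Process}

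If $r=0$, set $M=\emptyset$ and go to \S\ref{Matching}. Otherwise
$\Gamma\setminus P$ is exactly the set of unpopular colors. Form a digraph
on $K\cup(\Gamma\setminus P)$ with an arc from each $v\in K$ to each color
in $L(v)\setminus P$ and to each non-neighbor of $v$ in $K\setminus\{v\}$.
By (\ref{lists}), the outdegree of $v$ is at least
$$(d_K(v)+1-m)+(k-1-d_K(v))=r,$$
so there are at least $kr$ arcs. Repeat the following step $r$ times:
choose a remaining arc uniformly at random, and delete both of its ends
from the digraph. Let $M$ be the set of chosen arcs, regarded as unordered
pairs.

\begin{clm}\label{greedy}
The process never runs out of arcs, and $M$ is $(20/q)$-spread.
\end{clm}

\begin{proof}
A vertex of $K$ has at most $q/100$ non-neighbors in $K$, so it lies on at
most $q/20+2q/100\le q/10$ arcs. An unpopular color lies on at most
$k-q/5$ arcs. Every arc has an end in $K$, and $q/10\le k-q/5$, so a step
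destroys at most $k-q/10$ arcs. Hence at least
$$kr-r(k-q/10)=rq/10$$
arcs are present at every step.

An unordered pair corresponds to at most two arcs. So, whatever the
history, it is chosen at a given step with probability at most $20/(rq)$.
There are at most $r^s$ ways to assign $s$ given pairs to distinct steps,
so $M$ contains them all with probability at most
$r^s(20/(rq))^s=(20/q)^s$.
\end{proof}

\subsection{Matching}\label{Matching}

Whenever $M$ pairs a vertex $v$ with a color $\gamma$, set
$\tau(v)=\gamma$. Divide the other vertices of $K$ into \emph{blocks}: two
vertices paired by $M$ form a block, and each vertex untouched by $M$ is a
block by itself. There are exactly $k-r=m$ blocks.

Let $B$ be the bipartite graph that joins a block to $\gamma\in P$ when
$\gamma\in L(v)$ for every $v$ in the block. A block is nonadjacent to at
most $2q/100$ colors by (\ref{lists}), and a color of $P$, being popular,
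is nonadjacent to at most $q/5$ blocks. Both numbers are less than $m/4$,
so Lemma \ref{match} applies. Let $M'$ be a uniformly random perfect
matching of $B$. Given $M$, it is $(20/q)$-spread, because $4e/m\le20/q$.

Complete $\tau$ by giving the vertices of each block the color matched to
that block by $M'$. Then $\tau(v)\in L(v)$ for all $v\in K$, and two
vertices of $K$ share a color only if they form a block, in which case
they are nonadjacent. So $\sigma\cup\tau$ is a coloring of $G$.

Finally, fix $T\subseteq K\times\Gamma$ with $\P(\tau\supseteq T)>0$. Then
$T$ is a partial coloring that uses each color of $P$ at most twice and
each other color at most once. Let $s$ be the number of colors outside $P$
that $T$ uses, plus the number of colors of $P$ that it uses twice. Then
$T$ uses exactly $|T|-s$ distinct colors of $P$. The event
$\tau\supseteq T$ forces $s$ specified pairs into $M$, one for each color
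counted by $s$. Given $M$, it also forces $|T|-s$ specified edges into
$M'$, one for each color of $P$ used by $T$. By Claim \ref{greedy},
$$\P(\tau\supseteq T)\le(20/q)^s(20/q)^{|T|-s}=(20/q)^{|T|}.$$
This proves Lemma \ref{cluster}, and with it Theorem \ref{main}. \qed

\end{document}
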